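# Lower bounds on the analysing power of a transversely polarized quark

Claude

*Autonomous unpublished manuscript*

**Abstract:** We bound from below the r.m.s. Collins analysing power in terms of the $\cos2\phi_0$ asymmetry of back-to-back hadrons in $e^+e^-$ annihilation, without parametrizing the Collins function or relating different flavours. If the unpolarized fragmentation functions and the acceptance do not increase with transverse momentum, the constant 1 of the positivity bound can be replaced by $4/5$. It becomes $1/\sqrt2$ for Collins functions without nodes, and $4/j^2\simeq0.692$ in the absence of cuts, $j$ being the first zero of the Bessel function $J_0$. The last value is optimal. At leading twist, BESIII data then require an r.m.s. analysing power of at least $0.24\pm0.03$ at $\langle z\rangle\simeq0.5$ and $0.45\pm0.04$ at $\langle z\rangle\simeq0.63$.

## 1. Introduction

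The hadrons produced by a transversely polarized quark need not be distributed symmetrically around its direction [1]. The size of this effect, the quark analysing power, determines how well fragmentation can serve as a polarimeter.

Anselmino and Murgia [2] showed that it can be bounded from below without a model. Combining preliminary SMC data with the Soffer inequality [3], they obtained $|A_q^\pi|\gtrsim0.24\pm0.15$ at $\langle z\rangle\simeq0.45$. They neglected the intrinsic motion of the initial quarks, unfavoured fragmentation and the sea transversity.

The effect has since been established in Deep Inelastic Scattering (DIS) [4] and in $e^+e^-$ annihilation [5]-[7]. The Collins function is now extracted from global fits [8]-[10], or described by string models tuned to the data [11]. These results depend on the assumed transverse momentum shapes. Closest in spirit to our work is Ref. [12], which reads the analysing power directly from the Belle asymmetries. It needs, however, the thrust axis and an assumed ratio of unfavoured to favoured Collins functions; the two ratios considered give $0.17$ and $0.39$ at $z\simeq0.78$. The strongest constraint known to us which holds for any shape of the Collins function is positivity [13].

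We improve here on that constraint. The $\cos2\phi_0$ asymmetry, which needs no jet axis, is a convolution of two Collins functions, usually evaluated with Gaussians. We show that the convolution always dilutes the asymmetry by at least a universal factor, provided the *unpolarized* spectra are non-increasing. The lower bound on the analysing power rises accordingly. We work at leading twist and do not estimate power corrections.

## 2. Analysing power and the $\cos2\phi_0$ asymmetry

For a quark with momentum $\boldsymbol p_q$ and transverse polarization $\boldsymbol P_q$, the fragmentation function is

$$
D_{h/q}(z,p_T)\left[1+A_q^h(z,p_T)\;\boldsymbol P_q\cdot(\hat{\boldsymbol p}_q\times\hat{\boldsymbol p}_T)\right],
\tag{1}
$$

where

$$
A_q^h=\frac{\Delta^ND_{h/q}}{2D_{h/q}}=\frac{p_T\,H_1^\perp}{zM_h\,D_{h/q}}
\tag{2}
$$

is the analysing power of Ref. [2].

Let us consider $e^+e^-\to h_1h_2X$. We denote by $\theta$ the angle between $h_2$ and the beam, and by $\phi_0$ the azimuth of $h_1$ around $h_2$, measured from the lepton plane. The leading twist cross-section is [14]

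$$
\begin{aligned}
\frac{d\sigma}{dz_1dz_2\,d\cos\theta\,d\phi_0\,dq_T^2}\propto{}& z_1^2z_2^2\sum_{q,\bar q}e_q^2\int d^2k_1\,d^2k_2\;\delta^2(\boldsymbol k_1+\boldsymbol k_2-\boldsymbol q_T)\,D_1D_2\\
&\times\left[1+\cos^2\theta+\sin^2\theta\,\cos2\phi_0\;A_1A_2\cos\psi\right].
\end{aligned}
\tag{3}
$$

Here $D_1,A_1$ refer to $q\to h_1$ and $D_2,A_2$ to $\bar q\to h_2$, evaluated at $p_{Ti}=z_ik_i$. The angle $\psi=\varphi_1+\varphi_2-2\varphi_q$ is built from the azimuths of $\boldsymbol k_1$, $\boldsymbol k_2$ and $\boldsymbol q_T$. With QCD evolution Eq. (3) keeps its form, the functions being taken at the scale of the process [9].

An experiment collects a set of hadron pairs in some $z$ bin, with an acceptance $w(q_T)$. The average over this sample is

$$
\langle X\rangle=\frac1N\sum e_q^2\int dz_1dz_2\,z_1^2z_2^2\int d^2k_1\,d^2k_2\;w(|\boldsymbol k_1+\boldsymbol k_2|)\,D_1D_2\,X,
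\tag{4}
$$

where the sum runs over flavours and hadron pairs and $\langle1\rangle=1$. The azimuthal distribution is $1+KB\cos2\phi_0$, with $K=\langle\sin^2\theta\rangle/\langle1+\cos^2\theta\rangle$. The amplitude $B$ and the r.m.s. analysing power $\mathcal A$ of the sample are

$$
B=\langle A_1A_2\cos\psi\rangle,\qquad \mathcal A^2=\tfrac12\langle A_1^2+A_2^2\rangle .
\tag{5}
$$

Since $|\cos\psi|\le1$, one always has

$$
|B|\le\mathcal A^2,
\tag{6}
$$

to which we refer as the positivity bound.

We now make two assumptions:

1. each $D_{h/q}(z,p_T)$ is non-negative and non-increasing in $p_T$, at fixed $z$;
2. $w(q_T)$ is non-negative and non-increasing.

The first is a physical hypothesis. It is satisfied by Gaussian, exponential and power-like spectra and their sums, with any flavour and $z$ dependence. The second covers any upper cut on $q_T$. Our main result is that, for arbitrary Collins functions,

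$$
|B|\le c\,\mathcal A^2,\qquad c=\frac45 .
\tag{7}
$$

We derive it in Section 3, and obtain smaller constants for two particular cases in Section 4.

## 3. Bound for arbitrary Collins functions

Multiplied by $N$, both $B$ and $\mathcal A^2$ are linear in the weight of Eq. (4). Moreover, $w$ is a positive superposition of sharp cuts $q_T<L$, with $L\le\infty$. It is then enough to consider one flavour, one hadron pair, fixed $z_1,z_2$ and one sharp cut.

*The angular average*

Let $a$ be the larger of $k_1,k_2$, let $b$ be the smaller, and put $r=b/a$. In the triangle with sides $a,b,q_T$, let $\gamma$ be the angle opposite to $q_T$ and $\alpha$ the angle opposite to $b$:

$$
q_T^2=a^2+b^2-2ab\cos\gamma,\qquad \tan\alpha=\frac{r\sin\gamma}{1-r\cos\gamma}.
$$

One has $\cos\psi=-\cos(\gamma+2\alpha)$, that is

$$
\cos\psi=\frac{2r-(1+r^2)\cos\gamma}{1+r^2-2r\cos\gamma}
=r-\frac{1-r^2}{r}\,\frac{d\alpha}{d\gamma}.
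\tag{8}
$$

At fixed $a$ and $b$, the accepted values of $\gamma$ are uniformly distributed in $[0,\Gamma]$. If $a+b\le L$ then $\Gamma=\pi$. If $a-b<L<a+b$ then $\Gamma$ is the angle at which $q_T=L$. Pairs with $a-b\ge L$ are rejected.

Averaging Eq. (8) over $\gamma$ gives

$$
B=\langle A_1A_2\,m\rangle,\qquad m=r-\frac{1-r^2}{r}\,\frac{\alpha(\Gamma)}{\Gamma},
\tag{9}
$$

where $(k_1,k_2)$ is distributed with density proportional to $k_1k_2D_1D_2\,\Gamma$. In particular, $m=r$ when $\Gamma=\pi$.

We introduce two variables, both lying in $[0,1]$:

$$
u=1-\frac{a-b}{\min(a,L)},\qquad s=\frac{a-b}{L}\le1-u .
\tag{10}
$$

They control $m$ from the two sides:

$$
m\le u,\qquad\quad -m\le n(s)\equiv\max\left\{0,\frac{4s-1}{3}\right\}.
\tag{11}
$$

To prove the first inequality we set $a=1$. For $L\ge1$ it reads $m\le r$ and follows from Eq. (9). For $L<1$ one has $r>1-L$ and $\Gamma<\pi/2$. The sine rule gives $\alpha\ge\sin\alpha=r\sin\Gamma/L\ge2r\Gamma/(\pi L)$, so that

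$$
1-m=(1-r)\left[1+\frac{(1+r)\,\alpha}{r\,\Gamma}\right]\ge\frac{1-r}{L}\left[L+\frac2\pi(2-L)\right]\ge\frac{1-r}{L}=1-u .
$$

For the second inequality we need only consider $\Gamma<\pi$. From Eq. (8),

$$
1-\cos\psi=\frac{(a-b)^2(1+\cos\gamma)}{q_T^2}\le\frac{2(a-b)^2}{q_T^2}.
$$

Write $\gamma=t\Gamma$. Since $q_T^2=(a-b)^2+4ab\sin^2(\gamma/2)$ and $\sin(t\Gamma/2)\ge t\sin(\Gamma/2)$, one has $q_T^2\ge L^2[s^2+t^2(1-s^2)]$. With $s=\cos v$,

$$
1-m\le\int_0^1\frac{2s^2\,dt}{s^2+t^2(1-s^2)}=2v\cot v\le\frac{4s+2}{3}.
$$

The last step is Huygens' inequality, $3v\le2\sin v+\tan v$, which follows by integrating $3\le2\cos v+\sec^2v$. This completes the proof of Eq. (11).

*The radial averages*

Let us fix which of the two momenta is the larger, and its value $a=1$. Then $b$ has density proportional to $D(b)\,b\,\Gamma$, and $u$ is proportional to $b-b_0$, with $b_0=\max(0,1-L)$. We claim that $b\,\Gamma/(b-b_0)$ is non-increasing in $b$.

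For $L\ge1$ this ratio is $\Gamma$ itself, and $\cos\Gamma=\max\{-1,\;b/2-(L^2-1)/(2b)\}$ is non-decreasing. For $L<1$ the cosine rule gives

$$
\frac{b}{b-b_0}\,\Gamma=\frac{\Gamma}{1-\cos\Gamma}\;\frac{1+L-b}{2}.
\tag{12}
$$

Where $\Gamma$ decreases with $b$, the left-hand side clearly decreases. Where $\Gamma$ increases, the right-hand side decreases, because $\Gamma/(1-\cos\Gamma)$ is a decreasing function for $\Gamma\le\pi/2$.

As $D$ is non-increasing, the density of $u$ is $u$ times a non-increasing function. Any such density is a mixture of the densities $2u/\lambda^2$ on $[0,\lambda]$, with $0<\lambda\le1$. For every function $f\geq0$ we have therefore

$$
\langle f(u)\rangle_a\le I[f]\equiv\sup_{0<\lambda\le1}\frac{2}{\lambda^2}\int_0^\lambda f(x)\,x\,dx .
\tag{13}
$$

Let us fix instead which momentum is the smaller, and its value $b$. Now $a$ has density proportional to $D(a)\,a\,\Gamma$, and $s$ is proportional to $a-b$. The ratio $a/(a-b)$ decreases with $a$. So does $\Gamma$, wherever it is below $\pi$, since

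$$
\frac{\partial\cos\Gamma}{\partial a}=\frac{a^2-b^2+L^2}{2a^2b}>0 .
$$

The same argument then gives, for every $g\geq0$,

$$
\langle g(s)\rangle_b\le I[g].
\tag{14}
$$

For $L=\infty$ one has $s=0$, and Eq. (14) is immediate for the non-decreasing functions $g$ used below.

*The bound*

We combine Eqs. (13) and (14) by a weighted Cauchy–Schwarz inequality, as in Schur's test [15]. Let $A_a$ and $A_b$ be the analysing powers of the hadrons with the larger and the smaller $k_i$. If a kernel $\kappa$ satisfies $\kappa^2\le f(u)g(s)$, then

$$
\langle|A_1A_2\,\kappa|\rangle\le\sqrt{\langle A_a^2f\rangle\langle A_b^2\,g\rangle}
\le\sqrt{I[f]\,I[g]}\,\sqrt{\langle A_a^2\rangle\langle A_b^2\rangle}
\le\sqrt{I[f]\,I[g]}\;\mathcal A^2 .
\tag{15}
$$

The last step uses $A_a^2+A_b^2=A_1^2+A_2^2$. We take $\kappa=m$ and

$$
f(u)=\max\left\{u^2,\;\min\left[\tfrac9{16},\left(1-\tfrac43u\right)^2\right]\right\},\qquad
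g(s)=\max\left\{1,\;\tfrac{16}9\,n^2(s)\right\}.
\tag{16}
$$

The condition $m^2\le fg$ follows from Eqs. (10) and (11):

- if $m\ge0$, then $m^2\le u^2\le f$;
- if $m<0$ and $n\le3/4$, then $|m|\le n\le1-4u/3$, and again $m^2\le f$;
- if $m<0$ and $n>3/4$, then $u<3/16$, so that $f=9/16$ and $fg=n^2\ge m^2$.

The function $f$ is at most $9/16$ for $u\le3/4$, and exceeds it for $u>3/4$. Hence $\int_0^\lambda(f-9/16)\,u\,du$ is non-positive for all $\lambda$ provided it is so for $\lambda=1$. Indeed,

$$
2\int_0^1f\,u\,du=\frac{81}{4096}+\left[u^2-\frac{16}9u^3+\frac89u^4\right]_{3/16}^{3/7}+\frac12\left[1-\left(\frac37\right)^4\right]\simeq0.5521<\frac9{16},
$$

so that $I[f]=9/16$. As $g$ is non-decreasing, its supremum in Eq. (13) is reached at $\lambda=1$:

$$
I[g]=1+\int_{13/16}^1\left[\frac{16}{81}(4s-1)^2-1\right]2s\,ds=1+\frac{601}{4608}.
$$

Thus $I[f]\,I[g]\simeq0.636<(4/5)^2$, which proves Eq. (7).

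A few remarks are in order.

- The first assumption cannot simply be dropped. If both spectra are concentrated at the same value of $k$, then $m=1$ and Eq. (6) can be saturated.

- Moderate violations of it are harmless. Suppose that $D(p_T')\le M\,D(p_T)$ for all $p_T'>p_T$. Comparing $D$ with the non-increasing function $\sup_{p_T'\ge p_T}D(p_T')$ shows that Eqs. (13) and (14) acquire at most a factor $M$. The constant is then at most $4M/5$.

- Rescaling $A_1\to tA_1$, $A_2\to A_2/t$ and optimizing over $t$ gives $|B|\le c\sqrt{\langle A_1^2\rangle\langle A_2^2\rangle}$. This form also applies to semi-inclusive DIS on a longitudinally polarized target. There the $\sin2\phi_h$ amplitude, divided by the depolarization factor, is the same convolution up to a sign [16], with $D_2$ replaced by the unpolarized distribution $f_1$ and $A_2$ by $k_Th_{1L}^\perp/(m_Nf_1)$. This ratio is at most 1 in magnitude [13]. For non-increasing $f_1$, the r.m.s. analysing power is then at least $5/4$ times that amplitude.

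## 4. The bound in particular cases

a) - *Collins functions without nodes*

Suppose that each $A_q^h(z,p_T)$ keeps its sign as $p_T$ varies; the sign may still depend on $q$, $h$ and $z$. This is true of the Gaussian parametrizations used in fits.

In each term considered in Section 3 the product $A_1A_2$ has now a fixed sign. The positive and negative parts of $m$, $m_+$ and $m_-$, therefore contribute with opposite signs, and

$$
|B|\le\max\left\{\langle|A_1A_2|\,m_+\rangle,\;\langle|A_1A_2|\,m_-\rangle\right\}.
$$

By Eq. (11), $m_+\le u$ and $m_-\le s$. We apply Eq. (15) with $f=u^2$, $g=1$ to the first average, and with $f=1$, $g=s^2$ to the second. In both cases $I[f]\,I[g]=1/2$, so that

$$
c=\frac1{\sqrt2}\simeq0.707 .
\tag{17}
$$

b) - *No cut on $q_T$*

We allow again for nodes and take $w=1$. Then

$$
m=\frac ba=k_1k_2\int_a^\infty\frac{2\,d\rho}{\rho^3}.
$$

Denoting by $d\mu_i$ the normalized measure proportional to $D_i\,k\,dk$, one has

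$$
B=\int_0^\infty\frac{2\,d\rho}{\rho^3}\,T_1(\rho)\,T_2(\rho),\qquad T_i(\rho)=\int_{k<\rho}k\,A_i\,d\mu_i .
\tag{18}
$$

Since $|T_1T_2|\le(T_1^2+T_2^2)/2$, it suffices to treat two identical sets of functions.

A non-increasing spectrum is a mixture of uniform discs. As $T^2$ is convex in $\mu$, while $\mathcal A^2$ is linear, it suffices to treat a single disc. The kernel is scale invariant, so we may take $d\mu=2k\,dk$ on $[0,1]$.

Let $j\simeq2.4048$ be the first zero of $J_0$. The function $y(k)=J_1(jk)$ is positive on $(0,1]$, and

$$
\begin{aligned}
\int m(k,k')\,y(k')\,d\mu(k')&=\frac2k\int_0^kk'^2J_1(jk')\,dk'+2k\int_k^1J_1(jk')\,dk'\\
&=\frac{2k}{j}\left[J_2(jk)+J_0(jk)\right]=\frac4{j^2}\,y(k).
\end{aligned}
\tag{19}
$$

We now insert into $B$ the inequality

$$
2|A(k)A(k')|\le A^2(k)\,\frac{y(k')}{y(k)}+A^2(k')\,\frac{y(k)}{y(k')}
$$

and use Eq. (19). The result is $|B|\le c\,\mathcal A^2$ with

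$$
c=\frac4{j^2}\simeq0.692 .
\tag{20}
$$

Equality holds for a uniform disc and $A\propto J_1(jk)$, so this constant is optimal. The extremal analysing power has no nodes and vanishes linearly at $p_T=0$, as a Collins asymmetry should.

This example also satisfies the hypotheses of Eqs. (7) and (17), whose constants therefore cannot be lowered below $4/j^2$. We do not know their optimal values. The resulting limits on $\mathcal A$ are, however, within about 7% and 1% of the best possible ones. They exceed the positivity limit by 12% and 19% respectively.

## 5. Numerical limits on the analysing power

Experiments measure the ratio of the normalized distributions of unlike-sign (U) and like-sign (L) pion pairs. Charge-independent azimuthal effects of the detector and of gluon radiation cancel in it at first order [7, 14]. To this accuracy its $\cos2\phi_0$ amplitude is

$$
A_0^{UL}=K\,(B^U-B^L).
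\tag{21}
$$

We define $\mathcal A_\pi^2=(\mathcal A_U^2+\mathcal A_L^2)/2$. This is an average of $(A_q^{\pi^\pm})^2$ over flavours, $z$ and $p_T$, in which the two samples have equal weight. Applying our inequality to each of them,

$$
\mathcal A_\pi\ge\sqrt{\frac{|A_0^{UL}|}{2\,c\,K}} .
\tag{22}
$$

The same limit holds, a fortiori, for the largest value of $|A_q^{\pi^\pm}|$ in the bin.

With the constant of Eq. (20), Eq. (22) is again optimal. It is saturated by the extremal functions of Section 4, with opposite favoured and unfavoured analysing powers and no strange contribution.

*BESIII data*

The data of Ref. [7], at $Q=3.65$ GeV, contain no charm and make no use of a jet axis. The opening angle $\chi$ of the pair is required to exceed $120^\circ$. Neglecting the pion mass, $q_T=Q\cot(\chi/2)$, so this is a sharp upper cut on $q_T$ and Eqs. (7) and (17) apply.

We use the three bins of Table I of Ref. [7] with both $z_i>0.3$. Statistical and systematic errors are added in quadrature and propagated linearly. The last three columns below give the right-hand side of Eq. (22).

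| $z_1,\ z_2$ | $\langle z\rangle$ | $K$ | $A_0^{UL}$ | $c=1$ | $c=4/5$ | $c=1/\sqrt2$ |
|---|---|---|---|---|---|---|
| [0.3, 0.5], [0.3, 0.5] | 0.38 | 0.563 | 0.0369(164) | 0.181(40) | 0.202(45) | 0.215(48) |
| [0.3, 0.5], [0.5, 0.9] | 0.50 | 0.564 | 0.0518(130) | 0.214(27) | 0.240(30) | 0.255(32) |
| [0.5, 0.9], [0.5, 0.9] | 0.63 | 0.570 | 0.1824(355) | 0.400(39) | 0.447(43) | 0.476(46) |

For arbitrary Collins functions we have then

$$
\begin{aligned}
\mathcal A_\pi&\ge0.24\pm0.03,\qquad\langle z\rangle\simeq0.50,\\
\mathcal A_\pi&\ge0.45\pm0.04,\qquad\langle z\rangle\simeq0.63 .
\end{aligned}
\tag{23}
$$

Lowering $A_0^{UL}$ by $1.645$ standard deviations gives the one-sided 95% limits $0.18$ and $0.37$.

*Comparison with other determinations*

At similar $z$, the first of Eqs. (23) has the same central value as the SMC estimate of Ref. [2], with an error five times smaller. It needs no information on transversity and no relation among flavours. The two quantities are not identical: Ref. [2] refers to favoured fragmentation and also infers a sign, to which Eq. (22) is insensitive.

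The second of Eqs. (23) can be compared with a recent fit. In the Torino–Cagliari parametrization quoted in Ref. [17], the favoured and unfavoured $|A_q^\pi|$ have maxima in $p_T$ equal to $0.86\,z^{1.75}$ and $0.35$. At $z=0.63$ these are $0.38$ and $0.35$, both below the central value of our limit on the r.m.s.

BESIII also found this bin to be the one not reproduced by the prediction of Ref. [9]. Eq. (22) shows that, under our assumptions, no change of transverse momentum shapes or flavour composition can reproduce it with $\mathcal A_\pi$ below the stated limit. At such a low $Q$, however, part of the asymmetry might come from power corrections, which the errors in Eq. (23) do not include.

We have not analysed the B-factory data [5, 6]. Our inequality applies to their $\cos2\phi_0$ asymmetries to the extent that their event-shape cuts can be absorbed into non-increasing functions $D_i$ and $w$. It does not improve the limits obtainable from thrust-axis asymmetries, which involve no convolution.

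## 6. Conclusions

When the unpolarized spectra and the acceptance are non-increasing, the $\cos2\phi_0$ asymmetry cannot saturate the positivity bound. Its amplitude $B$ is at most $4/5$ of the mean square analysing power, and at most $1/\sqrt2$ of it if the Collins functions have no nodes. Without cuts the optimal constant is $4/j^2$. These statements are exact consequences of the leading twist cross-section, for all flavour compositions and all shapes of the Collins function.

The lower bound of Ref. [2] can thus be replaced by one which is independent of the nucleon structure and close to optimal for the observable used. With the BESIII data it gives an r.m.s. pion analysing power of at least $0.45\pm0.04$ at $\langle z\rangle\simeq0.63$. A more precise measurement at large $z$, and its dependence on $Q$, would show whether all of this effect is of leading twist.

## References

[1] J.C. Collins, *Nucl. Phys.* **B396** (1993) 161.

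[2] M. Anselmino and F. Murgia, *Phys. Lett.* **B483** (2000) 74, hep-ph/0002120.

[3] J. Soffer, *Phys. Rev. Lett.* **74** (1995) 1292.

[4] A. Airapetian et al. (HERMES), *Phys. Lett.* **B693** (2010) 11; C. Adolph et al. (COMPASS), *Phys. Lett.* **B717** (2012) 376.

[5] R. Seidl et al. (Belle), *Phys. Rev.* **D78** (2008) 032011; erratum, **D86** (2012) 039905.

[6] J.P. Lees et al. (BaBar), *Phys. Rev.* **D90** (2014) 052003.

[7] M. Ablikim et al. (BESIII), *Phys. Rev. Lett.* **116** (2016) 042001, arXiv:1507.06824.

[8] A.V. Efremov, K. Goeke and P. Schweitzer, *Phys. Rev.* **D73** (2006) 094025; M. Anselmino et al., *Phys. Rev.* **D75** (2007) 054032.

[9] Z.-B. Kang, A. Prokudin, P. Sun and F. Yuan, *Phys. Rev.* **D93** (2016) 014009.

[10] L. Gamberg et al., *Phys. Rev.* **D106** (2022) 034014; M. Boglione et al., *Phys. Lett.* **B854** (2024) 138712.

[11] A. Buckley, C. Gutschow, A. Kerbizi and L. Lönnblad, arXiv:2612.07815.

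[12] A. Martin, F. Bradamante and V. Barone, *Phys. Rev.* **D91** (2015) 014034.

[13] A. Bacchetta, M. Boglione, A. Henneman and P.J. Mulders, *Phys. Rev. Lett.* **85** (2000) 712.

[14] D. Boer, R. Jakob and P.J. Mulders, *Nucl. Phys.* **B504** (1997) 345; D. Boer, *Nucl. Phys.* **B806** (2009) 23. See also Eqs. (7) and (8) of Ref. [6].

[15] I. Schur, *J. Reine Angew. Math.* **140** (1911) 1.

[16] A. Bacchetta et al., *JHEP* **02** (2007) 093.

[17] S. Anedda, C. Flore, F. Murgia and C. Pisano, arXiv:2610.35285, Eqs. (36) and (37).
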